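\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dem}{dem}
\DeclareMathOperator{\cnt}{cnt}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\Bin}{Bin}

\title{The smoothed complexity of the Hamilton cycle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many random edges must be added to a worst-case graph before its Hamiltonicity can be decided efficiently. Let $H$ be an $n$-vertex graph of maximum degree at most $\Delta$. We give a deterministic algorithm that finds a longest cycle of $H\cup G(n,p)$ in expected polynomial time whenever $np\ge\log\Delta+6\log\log\Delta+C$, for an absolute constant $C$. Conversely, for large $\Delta$, deciding whether $H\cup G(n,p)$ is Hamiltonian is NP-hard under randomized reductions when $np\le\min\{\log\Delta-50\log\log\Delta,\,(1-\eps)\log n\}$. In particular, for unrestricted $H$ the problem turns from hard to easy at $p=(1+o(1))\log n/n$.
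\end{abstract}

\section{Introduction}\label{sec-intro}

The Hamilton cycle problem is a standard example of the gap between worst-case and typical inputs. It is NP-complete even for cubic graphs \cite{GJT}. In the binomial random graph $G(n,p)$, however, Hamiltonicity is governed by the minimum degree. Koml\'os and Szemer\'edi \cite{KS} and Bollob\'as \cite{Bo} located its threshold at $np=\log n+\log\log n$, where the last vertices of degree less than two disappear. Bollob\'as, Fenner and Frieze \cite{BFF} gave a polynomial time algorithm that, with high probability, finds a Hamilton cycle in $G(n,p)$ if there is one.

A more demanding goal is an algorithm that is correct on every input and has small \emph{expected} running time. Expected time $O(n/p)$ was achieved by Gurevich and Shelah \cite{GS} for constant $p$, and by Thomason \cite{Th} for $p\ge12n^{-1/3}$. Alon and Krivelevich \cite{AK} obtained $(1+o(1))n/p$ for $p\ge70n^{-1/2}$, and asked whether polynomial expected time is possible for sparser graphs. Anastos \cite{An} answered this with an algorithm of expected time $O(n/p)$, which in the full version of his paper covers all $p\ge5000/n$.

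These results assume that the whole input is random. They leave open whether the hard instances are fragile, or merely have small probability in $G(n,p)$. Smoothed analysis, introduced by Spielman and Teng \cite{ST04,ST03}, is designed for this question. An adversary chooses a graph $H$ on $[n]$, then $R\sim G(n,p)$ is drawn, and the algorithm receives $H\cup R$. This is the randomly perturbed graph of Bohman, Frieze and Martin \cite{BFM}. Much is known about when it is Hamiltonian if $H$ has large minimum degree \cite{BFM,HMMMP,MY}. We ask how large $p$ must be for the problem to be tractable for every $H$.

Two related results point in opposite directions. Anastos, Kwan and Moore \cite{AKM} showed that flipping each pair of an arbitrary graph with probability $100/n$ makes graph isomorphism easy with high probability. Reichman and Shinkar \cite{RS} showed that directed Hamiltonicity stays hard when edges are only deleted at random.

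We show that for Hamiltonicity the answer is determined by the maximum degree of $H$.

\begin{thm}\label{thm-alg}
There are a constant $C$ and a deterministic algorithm that finds a longest cycle in any input graph, or declares that it has no cycle, such that the following holds. If $\Delta\ge3$, the graph $H$ on $[n]$ has maximum degree at most $\Delta$, and
\[
np\ \ge\ \log\Delta+6\log\log\Delta+C,
\]
then the expected running time on $H\cup G(n,p)$ is $O(n^C)$.
\end{thm}

The algorithm is not told $H$, $\Delta$ or $p$. The matching lower bound holds even for algorithms that are told all three.

\begin{thm}\label{thm-hard}
For every $\eps>0$ there is $\Delta_0$ such that the following holds. Let the integer $\Delta=\Delta(n)\in[\Delta_0,n]$ and the rational $p=p(n)\ge0$ be computable in time polynomial in $n$, with
\[
np\ \le\ \min\{\log\Delta-50\log\log\Delta,\ (1-\eps)\log n\}.
\]
Suppose that a randomized polynomial time algorithm decides whether $H\cup G(n,p)$ is Hamiltonian, and is correct with probability at least $2/3$ for all large $n$ and all graphs $H$ on $[n]$ of maximum degree at most $\Delta$. Then $\mathrm{NP}\subseteq\mathrm{BPP}$.
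\end{thm}

The probability here is over the random edges and the coins of the algorithm. By Markov's inequality, Theorem \ref{thm-hard} also excludes polynomial expected time. Both theorems remain true for the symmetric difference $H\triangle G(n,p)$ with $p\le1/2$, the model proposed in \cite{ST03}. Assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$, they give the following picture.
\begin{itemize}
\item For $\Delta_0\le\Delta\le n^{1-\eps}$, the problem turns from hard to easy at $np=\log\Delta+O(\log\log\Delta)$.
\item For unrestricted $H$, it does so at $np=(1+o(1))\log n$. To first order, the noise must be dense enough to contain a Hamilton cycle by itself. This contrasts both with $G(n,p)$ alone and with graph isomorphism.
\item For bounded degree $H$, linearly many random edges suffice, even for the longest cycle problem. Taking $H$ empty extends polynomial expected time in $G(n,p)$ with $np$ at least a large constant from Hamiltonicity to longest cycles. We do not recover the bound $O(n/p)$.
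\end{itemize}

Our algorithm, \emph{LRC} (Longest cycle by Rotations and Covers), follows the scheme of Anastos \cite{An}. Restricted P\'osa rotations \cite{Po} either make progress or reveal a set with a small neighbourhood, and such sets are covered by exhaustive search. The virtual edges and the fixed pseudorandom set of initial queries used below also come from \cite{An}. Covering exceptional vertices first is an idea found in \cite{Th,AK}, and Anastos and Frieze \cite{AF} showed that optimal local covers determine the asymptotic length of a longest cycle in sparse random graphs. What we add is a way to keep each cluster of exceptional vertices poorly expanding in the \emph{whole} input graph, and a count of such clusters that loses only one factor of $\Delta$ per vertex.

The main difficulty is in Theorem \ref{thm-hard}. The graph $H$ is chosen before the noise, which may touch almost every vertex and destroy any fixed gadget. We replace gadget vertices by classes of roughly $e^{np}$ twins, a few of which receive fewer than two random edges. These vertices compete for shared neighbours in $H$. The competition is an integer program whose right-hand side fluctuates by far more than the effect of any one gadget, and in which damaged gadgets far outnumber intact ones. We give the shared neighbours prices, and labels in a finite abelian group. With rare exceptions no gadget, damaged or not, can change the total label for free, while the intact gadgets can cancel almost all other fluctuations. What remains is a random group element, and cancelling it cheaply amounts to solving Set Cover. The passage from an integer program to a group is in the spirit of Gomory's group relaxation \cite{Go}.

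Section \ref{sec-pre} collects notation and tools. Section \ref{sec-alg} describes \emph{LRC} and proves it correct, and Section \ref{sec-time} bounds its expected running time. Section \ref{sec-red} describes the reduction, which is analysed in Section \ref{sec-ana}. Section \ref{sec-rem} lists open questions.

\section{Preliminaries}\label{sec-pre}

Logarithms are natural unless a base is shown. We omit rounding where it does not matter, and use the following notation.
\begin{itemize}
\item $N_G(A)$ is the set of vertices outside $A$ with a neighbour in $A$, and $N_G[A]=A\cup N_G(A)$.
\item $e_G(A,A')$ is the number of edges between disjoint sets $A$ and $A'$.
\item $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$, taken coordinatewise for vectors.
\item A \emph{linear forest} is a union of vertex-disjoint paths.
\end{itemize}

\begin{defin}
Let $S\subseteq V(G)$. Join $u,v\in S$ if $N_G[u]\cap N_G[v]\ne\emptyset$. The components of the resulting graph are the \emph{clusters} of $S$. A set is \emph{linked} if it has exactly one cluster. A set $A$ is \emph{thin} if $|N_G[A]|\le6|A|$.
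\end{defin}

Distinct clusters $A,A'$ of a set satisfy $N_G[A]\cap N_G[A']=\emptyset$.

We use the Chernoff bound $\Pr[Y\le\E Y/2]\le e^{-\E Y/8}$ for binomial $Y$. We also use the dynamic programming algorithm of Bellman \cite{Be} and of Held and Karp \cite{HK}. In a $k$-vertex graph it determines, in time $2^kk^{O(1)}$, all triples $(W,u,v)$ such that some $u$--$v$ path has vertex set $W$, together with such paths.

Throughout, $\gamma=10^{-5}$.

\begin{lemma}\label{lem-F}
There is $c_0>0$ such that, for all large $n$, one can construct in polynomial time a graph $F$ on $[n]$ with at most $\gamma n^2$ edges, in which $e_F(A,A')\ge c_0n^2$ for all disjoint sets $A,A'$ of size at least $\gamma n$.
\end{lemma}

\begin{proof}
Let $m$ be a large constant. With positive probability, $G(m,\gamma/4)$ has at most $\gamma m^2/4$ edges and has an edge between any two disjoint sets of size $\lfloor\gamma m/8\rfloor$. Fix such a graph. Obtain $F$ by replacing its vertices with parts of size at most $2n/m$ and its edges with complete bipartite graphs. A set of size at least $\gamma n$ has at least $\gamma n/(2m)$ vertices in each of at least $\gamma m/4$ parts. So $c_0=(\gamma/2m)^2$ works.
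\end{proof}

Our reduction starts from the following consequence of the PCP theorem, due to Feige \cite{Fe}. Consider 3CNF formulas in which each clause has three distinct variables and each variable occurs in five clauses. There is $\eta_0>0$ for which it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least an $\eta_0$ fraction of the clauses. We call these \emph{Yes} and \emph{No} instances.

Given such a formula with $N$ variables, let $\Omega$ be the set of its variables and clauses, so that $|\Omega|\le3N$. For a literal $\ell$, let $A_\ell\subseteq\Omega$ consist of the variable of $\ell$ and the clauses containing $\ell$. Then $|A_\ell|\le6$, and each element of $\Omega$ lies in at most three of these sets. Put $\eta=\eta_0/3$.

\begin{lemma}\label{lem-cover}
In a Yes instance, $\Omega$ is covered by sets $A_\ell$ with exactly one literal $\ell$ for each variable. In a No instance, every cover of $\Omega$ by sets $A_\ell$ has at least $(1+\eta)N$ members.
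\end{lemma}

\begin{proof}
In the first case take the true literals. Any cover uses a literal of each variable. If it has $N+a$ members, then $a$ variables have both literals used. Setting the other variables according to the cover violates at most $5a$ of the $5N/3$ clauses, so $a\ge\eta N$ in a No instance.
\end{proof}

\section{The \emph{LRC} algorithm}\label{sec-alg}

The input is a graph $G$ on $V=[n]$. We assume that $n$ is large, since bounded inputs can be solved directly, and we fix the graph $F$ of Lemma \ref{lem-F}. All choices are made by fixed rules. The algorithm consists of two subroutines and a main loop.

\subsection{\emph{COVER}}

Let $S\subseteq V$, and let $A$ be a cluster of $S$. An \emph{$A$-cover} is a linear forest in $G$ in which every edge meets $A$ and every path has two distinct ends in $N_G(A)$. The empty forest is allowed.

The subroutine $\mathit{COVER}(S)$ finds, for each cluster $A$ of $S$, an $A$-cover containing as many vertices of $A$ as possible. To do this, it takes the edges of $G$ meeting $A$ and adds all pairs inside $N_G(A)$. It then finds by dynamic programming a path with both ends in $N_G(A)$ and the most vertices of $A$, and deletes the added pairs. This takes time $2^{|N_G[A]|}n^{O(1)}$ and depends only on the edges meeting $S$.

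The covers of distinct clusters are vertex-disjoint. We call their edges \emph{forced}, and write $U$ for the set of vertices of $S$ that they miss.

\begin{lemma}\label{lem-upper}
If $|N_G[S]|\le n/2$, then every cycle of $G$ has at most $n-|U|$ vertices.
\end{lemma}

\begin{proof}
A cycle inside $N_G[S]$ has at most $n/2\le n-|U|$ vertices. For any other cycle and any cluster $A$, the edges of the cycle meeting $A$ form an $A$-cover. Hence the cycle misses at least $|U\cap A|$ vertices of $A$.
\end{proof}

\subsection{\emph{ROTATE}}

This subroutine receives sets $S\subseteq Z\subseteq V$ with $|Z|\le\gamma n$, and looks for a cycle through $V\setminus U$. Each call starts afresh and inspects only some pairs of vertices. We write $G'$ for the graph of the edges found so far in the current call.

Call a path or cycle in the complete graph on $V$ \emph{admissible} if its vertex set is $V\setminus U$ and it contains all forced edges. Its edges outside $G'$ are \emph{virtual}. The ends of an admissible path lie outside $S$, because each vertex of $S\setminus U$ has two forced edges.

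For an admissible path $P$ with ends $a,b$, define $T=\mathrm{End}(P,a)$ as follows. Start with $T=\{b\}$ and $P_b=P$. Suppose that $x\in T$, that $y\in N_{G'}(x)\setminus N_G[S]$, and that the successor $y'$ of $y$ on the path $P_x$ from $a$ to $x$ is not in $T$. Then add $y'$ to $T$ and set $P_{y'}=P_x-yy'+xy$. Repeat while possible. The deleted edge is not forced, since $y\notin N_G[S]$. So each $P_x$ is admissible and has no more virtual edges than $P$.

The following is a version of P\'osa's lemma \cite{Po}.

\begin{lemma}\label{lem-posa}
The set $T=\mathrm{End}(P,a)$ is nonempty and disjoint from $S$, and $|N_{G'}[T]\setminus N_G[S]|\le3|T|$.
\end{lemma}

\begin{proof}
Only the inequality needs proof. Let $x\in T$ and $y\in N_{G'}(x)\setminus N_G[S]$. We claim that $y$ or one of its neighbours on $P$ is in $T$. Suppose not. Every edge deleted in a rotation has an end in $T$, so $y$ has the same neighbours on $P_x$ as on $P$. Its successor on $P_x$ is therefore outside $T$, and the process could have continued.
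\end{proof}

\noindent\textbf{Description of $\mathit{ROTATE}(S,Z)$.}
\begin{description}
\item[Step 1.] Inspect all pairs that belong to $F$ or meet $Z$. Run $\mathit{COVER}(S)$, and let $Q$ be any admissible cycle.
\item[Step 2.] If $Q$ has no virtual edge, return $Q$. Otherwise delete a virtual edge to get a path $P$, and let $a$ be one of its ends. Compute $T=\mathrm{End}(P,a)$, and $T_x=\mathrm{End}(P_x,x)$ for each $x\in T$. If one of these sets has fewer than $n/100$ vertices, return that set.
\item[Step 3.] If this step has already inspected $\gamma n^2$ pairs, return \emph{``failure''}. Otherwise inspect a new pair $xy$ with $x\in T$ and $y\in T_x$. If it is an edge, replace $Q$ by the cycle formed by $xy$ and the stored $x$--$y$ path. Go to Step 2.
\end{description}

A new pair always exists in Step 3. Indeed, there are at least $\frac12(n/100)^2=5\gamma n^2$ pairs to choose from, and at most $3\gamma n^2$ pairs have been inspected. Each edge found in Step 3 reduces the number of virtual edges of $Q$.

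\subsection{The main loop}

\noindent\textbf{Description of $\mathit{LRC}(G)$.}
\begin{description}
\item[Step 1.] Set $S=Z=\emptyset$.
\item[Step 2.] If $|Z|>\gamma n$, go to Step 5. Otherwise run $\mathit{ROTATE}(S,Z)$. If it returns a cycle, return that cycle. If it fails, go to Step 5. Otherwise let $T$ be the returned set.
\item[Step 3.] If $|T\setminus Z|>|T|/2$, replace $Z$ by $Z\cup T$ and go to Step 2.
\item[Step 4.] Put $T'=T\cap Z$. Choose a thin cluster $A$ of $S\cup T'$ that meets $T'$. Replace $S$ by $S\cup A$ and go to Step 2.
\item[Step 5.] Solve the problem on $G$ by dynamic programming.
\end{description}

\begin{lemma}\label{lem-sound}
The choice in Step 4 is always possible. Throughout the algorithm,
\begin{enumerate}
\item[(i)] $S\subseteq Z$, and every cluster of $S$ is thin;
\item[(ii)] $|N_{G\cap F}[Z]\setminus N_G[S]|\le6|Z|$.
\end{enumerate}
The algorithm makes at most $2n$ calls to \emph{ROTATE}, and its output is correct.
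\end{lemma}

\begin{proof}
Both properties hold initially. Since $G\cap F\subseteq G'$, Lemma \ref{lem-posa} shows that Step 3 increases the left-hand side of (ii) by at most $3|T|\le6|T\setminus Z|$. So Step 3 preserves both properties.

In Step 4, all edges meeting $T'$ belong to $G'$. Hence $|N_G[T']\setminus N_G[S]|\le3|T|\le6|T'|$. Let $A_1,\dots,A_k$ be the clusters of $S\cup T'$ that meet $T'$. Their union is $S'\cup T'$, where $S'$ is a union of clusters of $S$. The set $N_G[S\setminus S']$ is disjoint from $N_G[T']$, so
\[
\sum_i|N_G[A_i]|=|N_G[S']|+|N_G[T']\setminus N_G[S]|\le6|S'|+6|T'|=6\sum_i|A_i|.
\]
Thus some $A=A_i$ is thin. The clusters of $S\cup A$ are $A$ and some clusters of $S$, so (i) is preserved. Enlarging $S$ preserves (ii).

Each return to Step 2 increases $|S|+|Z|$, which bounds the number of calls. A cycle returned in Step 2 is a cycle of $G$ on $n-|U|$ vertices. By (i) we have $|N_G[S]|\le6\gamma n$, so this cycle is longest by Lemma \ref{lem-upper}.
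\end{proof}

\section{Expected time complexity of \emph{LRC}}\label{sec-time}

Let $G=H\cup R$ with $R\sim G(n,p)$, as in Theorem \ref{thm-alg}, and put $d=np\ge C$. All the work is polynomial except for \emph{COVER} and Step 5 of the main loop. We treat these in turn, taking $C$ sufficiently large.

\subsection{Expected running time of \emph{COVER}}

Let $X_s$ be the number of thin linked sets of size $s$ in $G$.

\begin{lemma}\label{lem-count}
For $1\le s\le\gamma n$ we have $\E X_s\le n\cdot128^{-s}$.
\end{lemma}

\begin{proof}
First suppose that $s\ge n/d$. A thin set $A$ of size $s$ lies in a set $W$ of size $6s$ such that $R$ has no edge between $A$ and $V\setminus W$. Hence
\[
\E X_s\le\binom ns\binom n{5s}e^{-ps(n-6s)}\le\big((ed)^6e^{-d/2}\big)^s\le128^{-s}.
\]

Now let $s<n/d$. Given a thin linked set $A$ of size $s$, list $W=N_G[A]$ as follows. Begin with the smallest vertex of $A$, and scan the list from left to right. On scanning $v$, append two groups of vertices, each in increasing order.
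\begin{itemize}
\item If $v\in A$, append all its unlisted $H$-neighbours, and then all its unlisted $R$-neighbours.
\item If $v\notin A$, append its unlisted $H$-neighbours in $A$, and then its unlisted $R$-neighbours in $A$.
\end{itemize}
Since $A$ is linked, the final list is $W$. The \emph{record} of $A$ consists of the first vertex, the number $|W|$, the positions of the members of $A$ in the list, and all the groups \emph{except} those of $H$-neighbours of vertices of $A$. Each omitted group is determined by $H$ and the earlier part of the list. So the record determines $A$ and $W$.

Since $|W|\le6s$, there are at most $c_1^s$ choices for $|W|$, the positions and the sizes of the recorded groups, where $c_1$ is an absolute constant. Fix these, and let $r\le6s$ be the total size of the groups of $R$-neighbours. The recorded $H$-neighbours all lie in $A$, so there are at most $n\Delta^sn^r$ ways to complete the record. For a record to occur, $R$ must contain $r$ specified pairs inside $W$ and no pair between $A$ and $V\setminus W$. As $ps\le1$, we obtain
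\[
\E X_s\le n\,c_1^s\Delta^sd^{6s}e^{-ps(n-6s)}\le n\big(c_1e^6\Delta d^6e^{-d}\big)^s.
\]
Let $d_0=\log\Delta+6\log\log\Delta+C$, so that $6\le d_0\le d$ and $d_0\le(7+C)\log\Delta$. Then
\[
\Delta d^6e^{-d}\le\Delta d_0^6e^{-d_0}\le(7+C)^6e^{-C},
\]
and the lemma follows for large $C$.
\end{proof}

By Lemma \ref{lem-sound}, every cluster given to \emph{COVER} is thin and has size at most $\gamma n$. The total time spent in \emph{COVER} is therefore at most $n^{O(1)}(1+\sum_{s\le\gamma n}64^sX_s)$, which has polynomial expectation.

\subsection{Probability of reaching Step 5}

\begin{lemma}\label{lem-fail}
The main loop reaches Step 5 with probability at most $2^{-n}$.
\end{lemma}

\begin{proof}
Suppose that $|Z|$ comes to exceed $\gamma n$. At that moment $|Z|\le\gamma n+n/100\le n/50$. By Lemma \ref{lem-sound}, $|N_{G\cap F}[Z]|\le12|Z|\le n/4$. So there are two disjoint sets of size at least $\gamma n$ with no edge of $R\cap F$ between them. By Lemma \ref{lem-F}, this has probability at most $3^ne^{-c_0dn}$.

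Next fix any sets $S\subseteq Z$ with $|Z|\le\gamma n$, and consider $\mathit{ROTATE}(S,Z)$. Its behaviour depends only on the pairs it has inspected. Hence each pair inspected in its Step 3 is an edge with conditional probability at least $p$. After $n$ successes no virtual edge remains. This call therefore fails with probability at most
\[
\Pr[\Bin(\gamma n^2,p)<n]\le e^{-\gamma dn/8}.
\]
A union bound over the at most $3^n$ pairs $(S,Z)$ covers every call that the main loop might make. Finally, $3^n(e^{-c_0dn}+e^{-\gamma dn/8})\le2^{-n}$ for large $C$.
\end{proof}

Step 5 takes time $2^nn^{O(1)}$, so this proves Theorem \ref{thm-alg}.

For $p\le1/2$, the graph $H\triangle G(n,p)$ is distributed as $H'\cup G(n,p)$, where $H'$ keeps each edge of $H$ independently with probability $(1-2p)/(1-p)$. Conditioning on $H'$ gives the theorem in that model too.

\section{The reduction}\label{sec-red}

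We may assume that $\eps<1$ is rational. Take a formula with $N$ variables as in Section \ref{sec-pre}, where $N$ is large. Fix an odd integer $q\ge1200/\eta$, and put
\[
n=N^{\lceil8/\eps\rceil},\qquad t=\lceil\log_2\Delta\rceil,\qquad M=t^{21},\qquad B=t^{27}.
\]
Constants in $O(\cdot)$ depend only on $q$, and so are absolute. The notation $o(1)$ refers to $N\to\infty$. We choose $\Delta_0$ so that $t$ is large in terms of $\eps$ and these constants. Note that $np\le0.7t$, and that $t=N^{o(1)}$.

We construct a random graph $H$, independent of $R\sim G(n,p)$. It has two special kinds of vertices, \emph{candidates} and \emph{hubs}. In $H$, a candidate is adjacent only to hubs. A candidate with fewer than two random edges must therefore use hubs in any Hamilton cycle, and each hub can be used at most twice.

\subsection{Candidates and pools}

Split $[n]$ into $V_0$ and $V_1$, with $|V_0|=n_0=\lfloor n^{1-\eps/2}\rfloor$. All candidates and hubs lie in $V_0$. The set of candidates is denoted by $X$. The \emph{demand} of $x\in X$ is
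\[
\dem(x)=\big(2-|N_R(x)\cap V_1|\big)^+.
\]
Demands are independent. Let $\pi=\Pr[\dem(x)>0]$ and $\pi_0=\Pr[\dem(x)=2]=(1-p)^{|V_1|}$, and put $h=\lfloor1/\pi\rfloor$. Then
\begin{equation}\label{eq-h}
\pi/\pi_0=1+|V_1|p/(1-p)\le2t,\qquad 1\le h\le1/\pi_0\le2e^{np}.
\end{equation}
Candidates come in \emph{classes} of size $h$. A class is \emph{clean} if one member has demand $2$ and all others have demand $0$. This has probability
\begin{equation}\label{eq-clean}
h\pi_0(1-\pi)^{h-1}\ge\frac{\pi_0}{2\pi}\Big(1-\frac1h\Big)^{h-1}\ge\frac1{11t}.
\end{equation}

Let $\Gamma=\mathbb Z_q^\Omega$, and let $\Gamma_\ell$ be the subgroup of elements supported on $A_\ell$. Partition the variables into \emph{blocks} of sizes between $B$ and $2B$. The block of a literal is the block of its variable.

A \emph{pool} is a set of hubs with the same candidate neighbours. We create disjoint pools, whose sizes will be fixed in Section \ref{sub-cap}:
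\begin{itemize}
\item a pool $(\ell,j,\alpha)$ for each literal $\ell$, each $j\in\{0,1,2,3\}$ and each $\alpha\in\Gamma_\ell$;
\item pools $(D,0,0)$ and $(D,1,0)$ for each block $D$.
\end{itemize}
The second entry of a pool $r$ is its \emph{level} $j_r$, and the third is its \emph{label} $\alpha_r$. For an integer vector $z$ indexed by the pools, define
\[
\cnt(z)=\sum_rz_r,\qquad\lev(z)=\sum_rz_rj_r,\qquad\lab(z)=\sum_rz_r\alpha_r\in\Gamma,
\]
and $\price(z)=4t\cnt(z)+\lev(z)$. We write $e_r$ for the unit vector of the pool $r$.

\subsection{Sites}

The gadgets are called \emph{sites}. Each site has its own classes and its own \emph{private} hubs, which lie in no pool. Joining a class to a hub or to a pool means adding all edges between them.

A \emph{simple site} on pools $r,r'$ has one class, joined to one private hub and to both pools. We use the following kinds.
\begin{itemize}
\item \emph{Anchors:} $r=r'$, for every pool $r$.
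\item \emph{Purchases:} $(\ell,0,0)$ and $(\ell,1,\alpha)$, for every $\ell$ and $\alpha\in\Gamma_\ell$.
\item \emph{Transfers:} $(\ell,0,\alpha)$ and $(\ell',0,\alpha)$, for distinct literals with $A_\ell\cap A_{\ell'}\ne\emptyset$ and every $\alpha\in\Gamma_\ell\cap\Gamma_{\ell'}$. Also $(\ell,j,0)$ and $(D,j,0)$, for $j\in\{0,1\}$ and $D$ the block of $\ell$.
\end{itemize}

A \emph{theta site} has classes $X_1,X_2,X_3,Y_1,Y_2,Y_3$ and private hubs $v,v',w_1,w_2,w_3$. The class $X_i$ is joined to $v$ and $w_i$, and $Y_i$ is joined to $v'$ and $w_i$. There is one kind of theta site for each $\ell$, each $j\in\{0,1\}$ and each $\alpha,\delta\in\Gamma_\ell$. Its classes are joined to pools as follows (see Figure \ref{fig}):
\begin{itemize}
\item $Y_1$ to the \emph{low} pool $(\ell,j,\alpha-\delta)$;
\item $X_1$ and $Y_2$ to the \emph{middle} pool $(\ell,j+1,\alpha)$;
\item $X_2$, $X_3$ and $Y_3$ to the \emph{high} pool $(\ell,j+2,\alpha+\delta)$.
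\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[hub/.style={draw,fill=black,inner sep=2pt},cl/.style={draw,circle,inner sep=1pt}]
\node[hub,label=left:$v$] (v) at (0,0) {};
\node[hub,label=right:$v'$] (u) at (8,0) {};
\foreach \idx/\hgt/\la/\lb in {1/1.4/middle/low,2/0/high/middle,3/-1.4/high/high}{
\node[cl,label=above:{\scriptsize\la}] (x\idx) at (2,\hgt) {$X_{\idx}$};
\node[hub,label=above:$w_{\idx}$] (w\idx) at (4,\hgt) {};
\node[cl,label=above:{\scriptsize\lb}] (y\idx) at (6,\hgt) {$Y_{\idx}$};
\draw (v)--(x\idx)--(w\idx)--(y\idx)--(u);}
\end{tikzpicture}
\caption{A theta site. Squares are private hubs. Each class is marked with its pool.}\label{fig}
\end{figure}

We take $M$ sites of every kind. There are $O(N)$ kinds. Each pool of a literal occurs in $O(1)$ kinds, and each pool of a block in $O(B)$ kinds.

Once the demands are known, an \emph{option} of a site consists of two things. The first is a linear forest between its candidates and its private hubs, in which each candidate $x$ has degree at most $\dem(x)$. The second is an assignment of each remaining unit of demand, called a \emph{stub}, to a pool joined to its candidate. The \emph{load} of an option is the vector counting its stubs in each pool.

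A site is \emph{clean} if all its classes are clean, and \emph{heavy} if its total demand exceeds $t$. The number of its candidates with positive demand is binomial with mean at most $6$. Hence its total demand has fourth moment $O(1)$, and it is heavy with probability $O(e^{-t})$.

\begin{lemma}\label{lem-clean}
The loads of minimum price of a clean site are: $e_r$ for an anchor; $e_{\ell,0,0}$ for a purchase; $e_r$ and $e_{r'}$ for a transfer; and $2e_{\mathrm{middle}}$ and $e_{\mathrm{low}}+e_{\mathrm{high}}$ for a theta site. A clean purchase site also has an option of load $e_{\ell,1,\alpha}$.
\end{lemma}

\begin{proof}
A clean simple site needs at least one stub. It can use exactly one, in either pool, and two stubs cost more than one. This proves the claims about simple sites.

In a clean theta site, let $x_i\in X_i$ and $y_i\in Y_i$ be the candidates of demand $2$. The total demand is $12$ and the private hubs take at most $10$ edges, so there are at least two stubs. Suppose there are exactly two. Then every private hub has degree $2$. So $v$ misses exactly one $x_i$, the hub $v'$ misses exactly one $y_k$, and the stubs belong to $x_i$ and $y_k$. If $i=k$, the other two branches form a cycle, which is forbidden. If $\{i,k,m\}=\{1,2,3\}$, then the path
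\[
x_i\,w_i\,y_i\,v'\,y_m\,w_m\,x_m\,v\,x_k\,w_k\,y_k
\]
gives an option. Among the pairs with $i\ne k$, the smallest sum of levels is $2j+2$. It is attained by $(x_1,y_2)$, with load $2e_{\mathrm{middle}}$, and by $(x_2,y_1)$ and $(x_3,y_1)$, with load $e_{\mathrm{low}}+e_{\mathrm{high}}$. Three or more stubs cost at least $12t>8t+4$.
\end{proof}

The next lemma is all that we need to know about sites that are not clean.

\begin{lemma}\label{lem-ties}
Let $z,z'$ be two loads of one site. Then $\lab(z-z')\in\Gamma_\ell$ for some literal $\ell$. If the site is not heavy and $\price(z)=\price(z')$, then $\lab(z)=\lab(z')$.
\end{lemma}

\begin{proof}
The labels of the pools of a site lie in a single $\Gamma_\ell$, which gives the first claim. For the second, $\lev(z)$ and $\lev(z')$ lie in $[0,3t]$. So equal prices force $\cnt(z-z')=\lev(z-z')=0$. For an anchor or a purchase this gives $z=z'$. The two pools of a transfer have the same label, so $\cnt(z-z')=0$ suffices. For a theta site, $z-z'$ must be an integer multiple of $e_{\mathrm{low}}-2e_{\mathrm{middle}}+e_{\mathrm{high}}$, whose label is $0$.
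\end{proof}

\subsection{Capacities}\label{sub-cap}

Let the \emph{default load} $z^0_\sigma$ of a site $\sigma$ be uniformly random among its loads of minimum price, chosen using independent coins. These vectors depend on $R$, and they are independent for distinct sites. Put
\[
\beta=\sum_D|D|\,(e_{D,1,0}-e_{D,0,0}),\qquad\mu=\beta+\sum_\sigma\E z^0_\sigma.
\]
The vector $\beta$ has price $N$. It will pay for one purchase per variable.

The vector $\mu$ can be computed in polynomial time. Indeed, the loads of a site depend only on the numbers of candidates of demand $1$ and $2$ in each class, which gives at most $(h+1)^{12}$ cases. In each case at most ten edges meet the private hubs, so the loads can be listed.

For each pool $r$ independently, round $\mu_r$ at random to one of the two nearest even integers, preserving its mean. Then add an independent uniform element of $\{-(q-1),\dots,-2,0,2,\dots,q-1\}$. Call the result the \emph{capacity} $b_r$. Thus $b_r$ is even, $\E b_r=\mu_r$ and $|b_r-\mu_r|\le q+1$. Since $q$ is odd, $b_r$ is uniform modulo $q$.

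By \eqref{eq-clean}, the anchors give $\mu_r\ge M/(11t)$ for a pool of a literal. The transfers give $\mu_r\ge|D|(M/(11t)-1)$ for a pool of a block $D$. Hence $2\le b_r=O(BM)$ for every pool, and $\sum_rb_r=O(NM)$. We let the pool $r$ consist of $b_r/2$ hubs.

The \emph{residual} is the integer vector
\[
\rho=b-\sum_\sigma z^0_\sigma,\qquad\text{so that}\qquad\E\rho=\beta.
\]

\subsection{The reserve and the frame}

The \emph{reserve} is a further set $I$ of $\lceil N/t^2\rceil$ hubs, which will absorb rare large fluctuations. Put $a=\lceil|X|/|I|\rceil$ and $k=\lceil\log_2a\rceil+10$. Choose $k$ independent uniformly random injections $X\to I\times[a]$. Join each candidate to the first coordinates of its $k$ images.

There are $O(NMh)$ candidates and $O(NM)$ hubs. Since $N\le n^{\eps/8}$ and $h\le2n^{1-\eps}$, they fit inside $V_0$.

Finally, partition $[n]\setminus X$ into sets $K_1,\dots,K_m$ of sizes between $t$ and $2t$, each containing at most one hub. Make each $K_i$ a clique, and join it completely to $K_{i+1}$ for $i<m$. We call this graph the \emph{frame}. This completes $H$.

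A pool hub has $O(BMh)$ candidate neighbours, a private hub has at most $3h$, and a reserve hub has at most $ka=O(t^3Mh)$. A candidate has degree $O(BM)$, and the frame has maximum degree at most $6t$. By \eqref{eq-h} and the hypothesis on $p$, the maximum degree of $H$ is therefore
\[
O(t^{48}h)=O\big(t^{48}\Delta/\log^{50}\Delta\big),
\]
which is at most $\Delta$. The construction takes polynomial time.

\section{Correctness of the reduction}\label{sec-ana}

We prove that each of the following holds with probability at least $0.99$:
\begin{itemize}
\item for a No instance, $H\cup R$ is not Hamiltonian;
\item for a Yes instance, $H\triangle R$ is Hamiltonian.
\end{itemize}
Since $H\triangle R\subseteq H\cup R$, this treats both models at once.

\subsection{Hamilton cycles and options}

An \emph{own neighbour} of a candidate $x$ is a vertex of $V_1$ joined in $R$ to $x$ and to no other candidate. A vertex outside $X$ is \emph{free} if it is not a hub, has no $R$-neighbour in $X$, and meets no edge of $H\cap R$. Define the property $(P)$ as the conjunction of the following.
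\begin{enumerate}
\item[(P1)] Every candidate $x$ has at least $2-\dem(x)$ own neighbours. If $\dem(x)>0$, then all its $R$-neighbours are own neighbours.
\item[(P2)] Each $K_i$ has at most $t/4$ vertices that are not free.
\item[(P3)] Every $W\subseteq X$ with $|W|\le|I|/6$ has at least $2|W|$ neighbours in $I$ in the graph $H$.
\end{enumerate}

\begin{lemma}\label{lem-P}
Property $(P)$ holds with probability $1-o(1)$.
\end{lemma}

\begin{proof}
If (P1) fails at $x$, then $x$ has at most one own neighbour, and has an $R$-neighbour $y$ that is not an own neighbour. A given $y$ is such a neighbour with probability $p$ if $y\in V_0$, and at most $p^2n_0$ if $y\in V_1$. These probabilities sum to at most $n^{-\eps/2+o(1)}$.

Independently of this event and of each other, the vertices of $V_1\setminus\{y\}$ are own neighbours of $x$ with probability $p'=p(1-p)^{|X|-1}$. Since $n(p-p')\le np^2n_0=o(1)$, the probability that at most one of them is an own neighbour is at most
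\[
(1+np)(1-p')^{|V_1|-2}\le2(1+np)\pi_0=O(t/h).
\]
As $|X|=O(NMh)$, property (P1) fails with probability at most $Nn^{-\eps/2+o(1)}=o(1)$.

The vertices outside $X$ have an $R$-neighbour in $X$ independently, each with probability at most $n_0p\le n^{-\eps/3}$. So a given $K_i$ has at least $t/8$ such vertices with probability at most $4^tn^{-\eps t/24}\le n^{-2}$. Each $K_i$ meets at most $12t^2$ frame edges. The probability that some $K_i$ meets two frame edges belonging to $R$ is at most $n(12t^2p)^2=o(1)$. Outside these events each $K_i$ has at most $t/8+3\le t/4$ vertices that are not free, which is (P2).

For (P3), a given set of $s$ candidates has all its reserve neighbours in a given set of $2s$ hubs with probability at most $(2s/|I|)^{ks}$. So (P3) fails with probability at most
\[
\sum_{1\le s\le|I|/6}\binom{a|I|}s\binom{|I|}{2s}\Big(\frac{2s}{|I|}\Big)^{ks}
\le\sum_{1\le s\le|I|/6}\Big(2e^3a\Big(\frac{2s}{|I|}\Big)^{k-3}\Big)^s
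\le\sum_{1\le s\le|I|/6}\Big(\frac s{|I|}\Big)^s=o(1).\qedhere
\]
\end{proof}

A \emph{selection} is a choice of one option for every site. If its total load is $z$, its \emph{overflow} is $\sum_r(z_r-b_r)^+$. A pool is \emph{anchored} if one of its anchor sites is clean and uses exactly one stub. The \emph{loss} of a selection is its overflow plus the total capacity of the pools that are not anchored.

\begin{lemma}\label{lem-nec}
If $(P)$ holds and $H\cup R$ is Hamiltonian, then some selection has overflow at most $2|I|$.
\end{lemma}

\begin{proof}
By (P1), a Hamilton cycle has at least $\dem(x)$ edges of $H$ at each candidate $x$. Keep exactly $\dem(x)$ of them. The kept edges form a proper subgraph of the cycle, and hence a linear forest. Those at private hubs give the forests of the options. Turn each kept edge at a pool hub into a stub in that pool; the pool $r$ receives at most $b_r$ of these. Turn each of the at most $2|I|$ kept edges at the reserve into a stub in any pool joined to its candidate.
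\end{proof}

\begin{lemma}\label{lem-suf}
If $(P)$ holds and some selection has loss at most $|I|/6$, then $H\triangle R$ is Hamiltonian.
\end{lemma}

\begin{proof}
We first turn the stubs into edges. Discard all stubs in pools that are not anchored. In each anchored pool, discard the stubs in excess of its capacity, keeping the stub of a clean anchor site that uses exactly one. At most $|I|/6$ stubs are discarded. By (P3) and Hall's theorem, we can replace them by edges to distinct reserve hubs.

Turn the remaining stubs into edges to hubs of their pools, at most two to each hub. Together with the forests of the options and the reserve edges, this gives a multigraph $J$ of maximum degree at most $2$, in which each candidate $x$ has degree $\dem(x)$. Choose the pool edges so that $J$ has as few cycles as possible, counting a double edge as a cycle.

Suppose that $J$ has a cycle. It contains no reserve hub, and its hubs cannot all be private. So it contains an edge $xy$ with $y$ in an anchored pool. Let $x'y'$ be the edge arising from the kept anchor stub of that pool. The candidate $x'$ is also adjacent to a private hub of degree $1$, so its component is a path. Replacing $xy,x'y'$ by $xy',x'y$ merges the cycle into this path, a contradiction. Hence $J$ is a linear forest in $H$.

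By (P1), no edge of $J$ belongs to $R$. Add edges from each candidate $x$ to $2-\dem(x)$ own neighbours; these edges belong to $R\setminus H$. We obtain disjoint paths in $H\triangle R$ that contain every candidate as an internal vertex and contain no free vertex. Regard each remaining vertex that is not free as a path of length zero.

Form a multigraph on $K_1,\dots,K_m$ with one edge or loop for each path, joining the cliques that contain its ends. By (P2), its degrees are at most $t/2$. For $i=1,\dots,m-1$ in turn, add one or two edges between $K_i$ and $K_{i+1}$ so that the degree of $K_i$ becomes even. The result is connected and has all degrees even, so it has an Euler tour. This tour visits each clique at least once and at most $t/4+2$ times.

Split the at least $3t/4$ free vertices of each clique into nonempty groups, one for each visit. Now follow the tour. At each visit, pass through the corresponding group. Between visits, follow the corresponding path, or step directly to the next group if the edge of the tour was an added one. In $H\triangle R$, a free vertex is adjacent to all other vertices of its own clique and of the neighbouring cliques. So this is a Hamilton cycle.
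\end{proof}

\subsection{No instances}

\begin{lemma}\label{lem-no}
For a No instance, $H\cup R$ is Hamiltonian with probability at most $0.01$.
\end{lemma}

\begin{proof}
We claim that with probability at least $0.99$, property $(P)$ and the following statements all hold:
\begin{enumerate}
\item[(a)] $\price(\rho)\le N+N/t$;
\item[(b)] at most $N/t$ sites are heavy;
\item[(c)] at most $\eta N/2$ coordinates of $\lab(\rho)$ are zero.
\end{enumerate}
The variable $\price(\rho)$ has mean $N$ and variance $O(t^2NM)$, so (a) fails with probability $o(1)$. The expected number of heavy sites is $O(NMe^{-t})$, so (b) fails with probability $O(1/t)$. For each $u\in\Omega$, some pool has as its label the unit vector of $u$ in $\Gamma$. Its capacity is uniform modulo $q$, and is independent of the other capacities and of the default loads. So each coordinate of $\lab(\rho)$ is uniform in $\mathbb Z_q$. By Markov's inequality, (c) fails with probability at most $6/(q\eta)\le0.005$. This proves the claim.

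Assume these statements, and suppose that $H\cup R$ is Hamiltonian. Let $z_\sigma$ be the loads of the selection from Lemma \ref{lem-nec}, and put $w=b-\sum_\sigma z_\sigma$. Then $\|w^-\|_1\le2|I|$, and
\begin{equation}\label{eq-dec}
\rho=w^+-w^-+\sum_\sigma(z_\sigma-z^0_\sigma).
\end{equation}
Taking prices gives
\[
\price(w^+)+\sum_\sigma\price(z_\sigma-z^0_\sigma)=\price(\rho)+\price(w^-)\le N+O(N/t).
\]
Each term on the left is a nonnegative integer, since default loads have minimum price. Hence $\|w^+\|_1$ plus the number of sites with $\price(z_\sigma)>\price(z^0_\sigma)$ is at most $N+O(N/t)$.

Now take labels in \eqref{eq-dec}, writing $w^+$ and $w^-$ as sums of unit vectors. Each unit vector and each site contributes an element of some $\Gamma_\ell$. By Lemma \ref{lem-ties}, a site contributes $0$ unless it is heavy or its price has increased. So the support of $\lab(\rho)$ is covered by $N+O(N/t)$ sets $A_\ell$. By (c), another $\eta N/2$ sets cover the rest of $\Omega$. For large $t$ this contradicts Lemma \ref{lem-cover}.
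\end{proof}

\subsection{Yes instances}

We first show that $\cnt$, $\lev$ and $\lab$ are the only invariants of the exchanges offered by the theta sites of a literal.

\begin{lemma}\label{lem-lattice}
Let $z$ be an integer vector supported on the pools of a literal $\ell$, with $\lab(z)=0$. Then
\[
z-\big(\cnt(z)-\lev(z)\big)e_{\ell,0,0}-\lev(z)\,e_{\ell,1,0}
\]
is an integer combination, with coefficients $O(\|z\|_1)$, of the vectors
\[
e_{\ell,j,\alpha-\delta}-2e_{\ell,j+1,\alpha}+e_{\ell,j+2,\alpha+\delta}\qquad(j\in\{0,1\},\ \alpha,\delta\in\Gamma_\ell).
\]
\end{lemma}

\begin{proof}
Work modulo the subgroup generated by these vectors. Let $[j,\alpha]$ be the class of $e_{\ell,j,\alpha}$, and put $f_j(\alpha)=[j,\alpha]-[j,0]$. Since $q$ is odd, we can divide by $2$ in $\Gamma_\ell$. For $j\in\{0,1\}$ and all $\alpha_1,\alpha_2\in\Gamma_\ell$, the relations give
\[
f_j(\alpha_1)+f_{j+2}(\alpha_2)=2f_{j+1}\big((\alpha_1+\alpha_2)/2\big).
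\]
The left-hand side thus depends only on $\alpha_1+\alpha_2$. It follows that $f_j=f_{j+2}$ and that $f_j$ is additive. Taking $j=0$ and $\alpha_1=\alpha_2=\alpha/2$ then gives $f_0(\alpha)=f_1(\alpha)$. So all four maps equal a single homomorphism $f$.

The relations with $\alpha=\delta=0$ give $[j,0]=(1-j)[0,0]+j[1,0]$ for $0\le j\le3$. The class of $z$ is therefore
\[
\big(\cnt(z)-\lev(z)\big)[0,0]+\lev(z)[1,0]+f(\lab(z)),
\]
and the last term is zero. Finally, the vectors $z$ under consideration form a lattice that depends only on $q$ and $|A_\ell|\le6$. Fixing representations for a basis and extending linearly bounds the coefficients.
\end{proof}

\begin{lemma}\label{lem-yes}
For a Yes instance, $H\triangle R$ is Hamiltonian with probability at least $0.99$.
\end{lemma}

\begin{proof}
We construct a selection whose expected loss is $O(N/t^3)$. By Markov's inequality its loss exceeds $|I|/6$ with probability $O(1/t)$, so Lemmas \ref{lem-P} and \ref{lem-suf} will finish the proof.

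Start with options having the default loads. A \emph{move} changes the option of one clean site. By Lemma \ref{lem-clean}, there are moves that change the residual (capacity minus total load) by
\begin{itemize}
\item $\pm(e_r-e_{r'})$, at a transfer site;
\item $\pm(e_{\mathrm{low}}-2e_{\mathrm{middle}}+e_{\mathrm{high}})$, at a theta site;
\item $e_{\ell,0,0}-e_{\ell,1,\alpha}$, at a purchase site.
\end{itemize}
In the first two cases the available sign is determined by the default load. The \emph{type} of a move is the kind of its site together with its sign. There are $O(N)$ types, and distinct types use distinct sites.

\medskip\noindent\emph{The plan.} We first plan moves as if every type were in unlimited supply. Fix a cover as in Lemma \ref{lem-cover}, and call its literals true. For each $u\in\Omega$, fix a true literal $\ell(u)$ with $u\in A_{\ell(u)}$. By the residual of a literal we mean the current residual restricted to its pools.
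\begin{enumerate}
\item For each $u\in\Omega$ and each $\ell\ne\ell(u)$ with $u\in A_\ell$, do the following. Let $\alpha\in\Gamma$ agree at $u$ with the label of the residual of $\ell$, and vanish elsewhere. Use two transfers to add
\[
(e_{\ell(u),0,\alpha}-e_{\ell,0,\alpha})-(e_{\ell(u),0,0}-e_{\ell,0,0}).
\]
This does not change $\cnt$ or $\lev$ of the residual of any literal. At the end of this stage, the residual of each false literal has label $0$.
\item For each true literal $\ell$, make one purchase, with $\alpha$ equal to the label of its residual. This lowers $\lev$ by one and preserves $\cnt$. Now the residual of every literal has label $0$.
\item For each literal $\ell$, use Lemma \ref{lem-lattice} and theta moves to concentrate its residual on $(\ell,0,0)$ and $(\ell,1,0)$.
\item Use transfers to pass these two entries to the pools of the block of $\ell$.
\end{enumerate}

Let $\rho_D$ be the restriction of the initial residual $\rho$ to the pools of a block $D$ and of its literals. Put $c_D=\cnt(\rho_D)$ and $l_D=\lev(\rho_D)-|D|$. Exactly $|D|$ purchases are made in $D$. So the planned residual is $c_D-l_D$ at $(D,0,0)$, is $l_D$ at $(D,1,0)$, and is zero on the pools of the literals.

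Since $\E\rho=\beta$, both $c_D$ and $l_D$ have mean zero. Each is a sum of $O(BM)$ independent centred terms of bounded variance, one for each relevant site or capacity. There are at most $N/B$ blocks. The expected overflow of the plan is therefore
\[
O\Big(\frac NB\sqrt{BM}\Big)=O(N/t^3).
\]

\medskip\noindent\emph{Carrying out the plan.} Fix a type. Let $Y$ be the number of planned moves of this type, and $Y'$ the number of sites able to make such a move. We perform $\min\{Y,Y'\}$ of the moves.

We have $Y=O(1+\|\rho_\ell\|_1)$, where $\rho_\ell$ is the initial residual of a literal involved in this type. Each of the $O(1)$ entries of $\rho_\ell$ is a sum of $O(M)$ independent centred terms with bounded fourth moments. Hence $\E Y^4=O(M^2)$.

Put $m_0=\frac14M(11t)^{-6}$. By \eqref{eq-clean} and Lemma \ref{lem-clean}, the variable $Y'$ is binomial with mean at least $2m_0$. We always have $(Y-Y')^+\le Y^4/m_0^3+m_0\mathbf 1[Y'<m_0]$, so
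\[
\E(Y-Y')^+\le O(M^2/m_0^3)+m_0e^{-m_0/4}=O(t^{-3}).
\]
Each omitted move increases the overflow by at most $4$. Summing over the types shows that the actual selection has expected overflow $O(N/t^3)$.

Finally, anchor sites keep their default loads. So a given pool fails to be anchored with probability at most $e^{-M/(11t)}$. Such pools add $O(NBMe^{-M/(11t)})=O(N/t^3)$ to the expected loss.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hard}]
Given a formula, construct $H$, sample $R$ independently, and run the assumed algorithm on $H\cup R$ (or on $H\triangle R$). All random choices can be made in polynomial time with exponentially small error. Every outcome of $H$ has maximum degree at most $\Delta$, so the algorithm decides Hamiltonicity correctly with probability at least $2/3$. By Lemmas \ref{lem-no} and \ref{lem-yes}, its answer distinguishes Yes instances from No instances with probability at least $2/3-0.01-o(1)$. Repetition and a majority vote give $\mathrm{NP}\subseteq\mathrm{BPP}$.
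\end{proof}

\section{Concluding remarks}\label{sec-rem}

The two theorems meet because they are governed by the same quantity. Up to a factor polynomial in $np$, a vertex of degree $\Delta$ in $H$ has on average $\Delta e^{-np}$ neighbours that receive fewer than two random edges. When this number is small, the obstacles to a long cycle fall into small clusters that can be solved separately. When it is large, an adversary can make these vertices compete for their neighbours on a global scale.

Three questions remain open. First, we have not tried to optimise the constants $6$ and $50$, and we do not know the second-order term of the threshold. For unrestricted $H$, our results say nothing when $np$ lies between $(1-o(1))\log n$ and $\log n+6\log\log n+C$. Second, Theorem \ref{thm-hard} requires $\Delta$ to be large, and it would be interesting to find the critical value of $np$ for cubic graphs. Third, our algorithm relies on rotations, which reverse parts of a path. Is the threshold also $(1+o(1))\log\Delta/n$ for directed graphs?

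\begin{thebibliography}{99}

\bibitem{AK} Y. Alon and M. Krivelevich, Finding a Hamilton cycle fast on average using rotations and extensions, \emph{Random Structures Algorithms} 57 (2020), 32--46.

\bibitem{An} M. Anastos, Solving the Hamilton cycle problem fast on average, \emph{Proc. 63rd FOCS} (2022), 919--930. Full version: arXiv:2111.14771.

\bibitem{AF} M. Anastos and A. Frieze, A scaling limit for the length of the longest cycle in a sparse random graph, \emph{J. Combin. Theory Ser. B} 148 (2021), 184--208.

\bibitem{AKM} M. Anastos, M. Kwan and B. Moore, Smoothed analysis for graph isomorphism, arXiv:2410.06095.

\bibitem{Be} R. Bellman, Dynamic programming treatment of the travelling salesman problem, \emph{J. ACM} 9 (1962), 61--63.

\bibitem{BFM} T. Bohman, A. Frieze and R. Martin, How many random edges make a dense graph Hamiltonian?, \emph{Random Structures Algorithms} 22 (2003), 33--42.

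\bibitem{Bo} B. Bollob\'as, The evolution of sparse graphs, in \emph{Graph Theory and Combinatorics}, Academic Press (1984), 35--57.

\bibitem{BFF} B. Bollob\'as, T. Fenner and A. Frieze, An algorithm for finding Hamilton paths and cycles in random graphs, \emph{Combinatorica} 7 (1987), 327--341.

\bibitem{Fe} U. Feige, A threshold of $\ln n$ for approximating set cover, \emph{J. ACM} 45 (1998), 634--652.

\bibitem{GJT} M. Garey, D. Johnson and R. Tarjan, The planar Hamiltonian circuit problem is NP-complete, \emph{SIAM J. Comput.} 5 (1976), 704--714.

\bibitem{Go} R. Gomory, Some polyhedra related to combinatorial problems, \emph{Linear Algebra Appl.} 2 (1969), 451--558.

\bibitem{GS} Y. Gurevich and S. Shelah, Expected computation time for Hamiltonian path problem, \emph{SIAM J. Comput.} 16 (1987), 486--502.

\bibitem{HMMMP} M. Hahn-Klimroth, G. Maesaka, Y. Mogge, S. Mohr and O. Parczyk, Random perturbation of sparse graphs, arXiv:2004.04672.

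\bibitem{HK} M. Held and R. Karp, A dynamic programming approach to sequencing problems, \emph{J. SIAM} 10 (1962), 196--210.

\bibitem{KS} J. Koml\'os and E. Szemer\'edi, Limit distribution for the existence of Hamiltonian cycles in a random graph, \emph{Discrete Math.} 43 (1983), 55--63.

\bibitem{MY} G. Ma and Z. Yan, Sharp threshold for Hamilton cycles in randomly perturbed sparse graphs, arXiv:2605.29553.

\bibitem{Po} L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{RS} D. Reichman and I. Shinkar, On percolation and NP-hardness, arXiv:1508.02071.

\bibitem{ST03} D. Spielman and S.-H. Teng, Smoothed analysis: motivation and discrete models, \emph{Proc. WADS} (2003), 256--270.

\bibitem{ST04} D. Spielman and S.-H. Teng, Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time, \emph{J. ACM} 51 (2004), 385--463.

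\bibitem{Th} A. Thomason, A simple linear expected time algorithm for finding a Hamilton path, \emph{Discrete Math.} 75 (1989), 373--379.

\end{thebibliography}

\end{document}
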